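\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,cite,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Kinv}{K^{\mathrm{inv}}}
\newcommand{\Kh}{\mathbb{K}}
\newcommand{\Khinv}{\mathbb{K}^{\mathrm{inv}}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\iso}{\stackrel{\simeq}{\longrightarrow}}
\DeclareMathOperator{\Spec}{Spec}
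\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Rigidity in equivariant and noncommutative\\ algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Kinv$ be the fiber of the cyclotomic trace. We show that
\[ \Kinv(A)/n\iso\Kinv(A/J)/n \]
for every $n\ge1$, every associative ring $A$, and every henselian two-sided ideal $J$ which satisfies a polynomial identity. This removes both hypotheses on the order of the group from the equivariant rigidity theorem of Naumann and Ravi. It also gives rigidity for all module-finite algebras over henselian pairs, for actions of linearly reductive groups, and for adically complete PI rings. The main new step is a norm argument for central simple algebras.
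\end{abstract}

\section{Introduction and statement of results}

Algebraic $K$-theory with finite coefficients prime to the characteristic does not see henselian ideals. More precisely, extending work of Suslin \cite{suslin1,suslin2} and of Gillet and Thomason \cite{GT}, Gabber \cite{gabber} showed that $K(R)/n\simeq K(R/I)/n$ whenever $(R,I)$ is a henselian pair and $n\in R^*$. For general $n$, one has to replace connective $K$-theory by the fiber $\Kinv$ of the cyclotomic trace $K\to TC$. The statement is then \cite[Theorem A]{CMM}:

\begin{theorem}[Clausen, Mathew, Morrow]\label{thm:CMM}
For every henselian pair $(R,I)$ of commutative rings and every $n\ge1$, one has $\Kinv(R)/n\iso\Kinv(R/I)/n$.
\end{theorem}

Suppose that a finite group $G$ acts on $(R,I)$, and let $R\wr G=\bigoplus_{\sigma\in G}Re_\sigma$ be the twisted group ring, in which $e_\sigma r=\sigma(r)e_\sigma$ and $e_\sigma e_\tau=e_{\sigma\tau}$. Naumann and Ravi \cite{NR} proved the analogue of Theorem \ref{thm:CMM} for $R\wr G$ under two hypotheses: $|G|$ is invertible in $R$, and $n$ is coprime to $|G|$. We show that neither is needed.

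\begin{theorem}\label{thm:equivariant}
For every action of a finite group $G$ on a henselian pair $(R,I)$ and every $n\ge1$, reduction induces an equivalence
\[ \Kinv(R\wr G)/n\iso\Kinv((R/I)\wr G)/n. \]
\end{theorem}

This is a special case of a theorem on associative rings, for which we need a noncommutative form of Hensel's lemma.

\begin{definition}\label{def:henselian}
Let $J$ be a nonunital associative ring. A \emph{proper system} over $J$ is a system of equations
\[ y_i=f_i(y_1,\dots,y_m)\qquad(1\le i\le m) \]
in noncommuting unknowns, where each $f_i$ is a $\Z$-linear combination of elements of $J$ and of words of length at least two in the alphabet $J\sqcup\{y_1,\dots,y_m\}$. We call $J$ \emph{henselian} if every proper system has a solution in $J$.
\end{definition}

For commutative $J$ this is the usual notion (Lemma \ref{lem:examples}). Systems of this kind come from the theory of noncommutative algebraic power series \cite{CS}; for a different notion of noncommutative henselian pair see \cite{aryapoor}. As usual, a ring is called \emph{PI} if it satisfies a polynomial identity over $\Z$ in which some monomial of top degree has coefficient $1$. Our main result is the following.

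\begin{theorem}\label{thm:main}
Let $A$ be an associative ring, and let $J\subseteq A$ be a two-sided ideal which is henselian and PI. Then for every $n\ge1$, reduction induces an equivalence
\[ \Kinv(A)/n\iso\Kinv(A/J)/n. \]
\end{theorem}

\begin{corollary}\label{cor:rings}
The conclusion of Theorem \ref{thm:main} holds in each of the following cases.
\begin{itemize}
\item[i)] $(R,I)$ is a henselian pair, $A$ is a module-finite associative $R$-algebra or a filtered colimit of such, and $J=IA$.
\item[ii)] $A$ is a PI ring and $A\cong\varprojlim_sA/J^s$.
\end{itemize}
\end{corollary}

If $n\in A^*$, then $TC(A)/n=0$, and these are statements about $K$-theory itself. In particular, for the $K$-theory $K^G$ of equivariant vector bundles, Theorem \ref{thm:equivariant} gives $K^G(R)/n\simeq K^G(R/I)/n$ as soon as $n\cdot|G|\in R^*$. This extends to groups of positive dimension. For an algebraic stack $\cX$, we write $K(\cX)$ and $\Kinv(\cX)$ for the invariants of its exact category of vector bundles.

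\begin{corollary}\label{cor:stacks}
Let $\cX$ be a quasi-compact and quasi-separated algebraic stack. Assume that $\Gamma(\cX,-)$ is exact on quasi-coherent sheaves, and that every quasi-coherent sheaf is a quotient of a direct sum of vector bundles. Let $\cZ\subseteq\cX$ be a closed substack with ideal sheaf $\mathcal I$ such that $(\Gamma(\cX,\sO),\Gamma(\cX,\mathcal I))$ is a henselian pair. Then for every $n\ge1$,
\[ \Kinv(\cX)/n\iso\Kinv(\cZ)/n. \]
In particular, let $G$ be a linearly reductive algebraic group over a field $k$, acting on a commutative $k$-algebra $R$ and preserving an ideal $I$. If $(R^G,I^G)$ is henselian and $n\in k^*$, then $K^G(R)/n\simeq K^G(R/I)/n$.
\end{corollary}

\begin{remark}
i) For $K^G$, as opposed to $R\wr G$, some hypothesis on $|G|$ is necessary. Let $G=\Z/p$ act trivially on $(\Z_p,(p))$. Then $K_0^G(\F_p)=\Z$, whereas $K_0^G(\Z_p)$ surjects onto $K_0(\Q_p[G])=\Z^2$. So $K^G/n$ fails to be rigid for every $n\ge2$.

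ii) Dundas \cite[\S9.6]{dundas} discusses rigidity of $\Kinv$ along arbitrary complete extensions, and suggests that commutativity should play no role. Corollary \ref{cor:rings}, ii) confirms this for PI rings. We do not know whether the PI hypothesis can be dropped there or in Theorem \ref{thm:main}. For instance, we prove nothing about the ring $\F_p\langle\!\langle x,y\rangle\!\rangle$.
\end{remark}

Before \cite{NR}, equivariant rigidity had been obtained for field extensions or for trivial actions by Yagunov--{\O}stv{\ae}r \cite{YO}, Krishna \cite{krishna} and Tabuada \cite{tabuada}, and in a geometric situation by Heller--Ravi--{\O}stv{\ae}r \cite{HRO}. Among the forerunners of Corollary \ref{cor:rings}, i) are the work of Suslin--Yufryakov \cite{SY} on local division algebras and that of Hesselholt--Madsen \cite{HM} on finite algebras over the Witt vectors of a perfect field. Hazrat--Hoobler \cite{HH} treated Azumaya algebras over henselian local rings, for $n$ invertible and coprime to the degree.

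Our proof takes Theorem \ref{thm:CMM} as an input. Like \cite{NR}, it follows the method of \cite[\S4]{CMM}, based on ideas of Suslin and Gabber, to reduce to smooth local rings over a field. We run this reduction over an arbitrary noetherian base, after which the algebra of coefficients is semisimple. The remaining problem is a central simple algebra whose degree is divisible by the coefficient prime $p$, where $p$ may also be the characteristic. The classical rigidity proofs use that multiplication by $p$ on a Jacobian is \'etale. We use instead that the norm map for a separable splitting field is smooth, which is true in every characteristic.

The paper is organized as follows. Section \ref{sec:pscoh} contains the finiteness result needed for the reduction to fields. Section \ref{sec:geometric} treats central simple algebras. Section \ref{sec:technical} collects the formal properties of $\Kinv$ and the facts we need about henselian PI rings. Section \ref{sec:proof} proves Theorem \ref{thm:main} and deduces the other statements above.

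\section{Pseudocoherence over a noetherian base}\label{sec:pscoh}

We fix a prime $p$ from now on. For a nonunital associative ring $J$, put $J^+:=\Z\ltimes J$. We call $J$ \emph{radical} if $1+J$ consists of units of $J^+$. This property passes to ideals, quotients and matrix rings, and it implies $K_0(J^+)=\Z$ \cite[Chapter IX, Proposition 1.3]{bass}. For radical $J$ we define
\[ F(J):=\fib\left(\Kinv(J^+)\longrightarrow\Kinv(\Z)\right)/p. \]
On connective cyclotomic spectra, $TC/p$ is $(-1)$-connective and commutes with all colimits \cite[Lemma 2.5, Theorem 2.7]{CMM}. Hence $F$ is $(-2)$-connective and commutes with filtered colimits.

Let $k$ be a commutative noetherian ring. We write $\cH_k$ for the category of \emph{commutative} nonunital $k$-algebras $I$ such that $(k\ltimes I,I)$ is a henselian pair. This condition depends only on the ring $I$, and it is stable under passage to ideals, quotients and filtered colimits, see \cite[\S3]{CMM}. Let $P_m\in\cH_k$ be the ideal $(x_1,\dots,x_m)$ in the henselization of $k[x_1,\dots,x_m]$ along $(x_1,\dots,x_m)$. It is flat over $k$, and it is the free object on $m$ generators, so that $\Hom(P_m,I)=I^{\times m}$. Let $\cP\subseteq\cH_k$ be the full subcategory on the $P_m$, $m\ge0$.

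By a \emph{finite} $k$-algebra we mean an associative unital $k$-algebra $A$ which is finitely generated as a module. For $I\in\cH_k$, the ring $I\otimes_kA$ is radical by Nakayama's lemma. We obtain a functor
\[ F_A:\cH_k\longrightarrow\Sp,\qquad F_A(I):=F(I\otimes_kA). \]

Following \cite[Definition 4.4]{CMM}, a functor $\cP\to\Sp$ is \emph{perfect} if it lies in the thick subcategory generated by the functors $I\mapsto\Sigma^\infty_+I^{\times m}$. A functor $X:\cP\to\Sp$ is \emph{pseudocoherent} if for every $r$ it receives a map with $r$-connective cofiber from a perfect functor. We need the following parts of the formalism of \cite[\S4]{CMM}.

\begin{lemma}\label{lem:pscoh}
\begin{itemize}
\item[i)] The pseudocoherent functors form a thick subcategory. It is closed under tensor products and contains the constant functors $H\Z$ and $H\F_p$.
\item[ii)] The realization of a simplicial object in connective pseudocoherent functors is pseudocoherent. So is $X_{h\Gamma}$, if $X$ is pseudocoherent and $B\Gamma$ has finitely many cells in each dimension.
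\item[iii)] If $X$ is connective and $\Sigma^\infty_+\Omega^\infty X$ is pseudocoherent, then $X$ is pseudocoherent.
\item[iv)] If $X$ is pseudocoherent and $d$-connective, then the functor $\pi_dX$ is generated by finitely many elements $\alpha_j\in\pi_dX(P_{m_j})$.
\end{itemize}
\end{lemma}

\begin{proof}
Thickness is \cite[Proposition 4.8]{CMM}. The rest of i) holds because perfect functors are bounded below and closed under tensor products, and because $H\Z$ and $H\F_p$ have finitely many cells in each dimension.

By the definition, a functor is pseudocoherent if it receives maps with arbitrarily highly connective cofibers from pseudocoherent functors. Applying this to skeleta gives ii). In iii), the bar construction and ii) show inductively that $\Sigma^\infty_+\Omega^\infty\Sigma^rX$ is pseudocoherent for all $r\ge0$. The map $\Sigma^{-r}\Sigma^\infty\Omega^\infty\Sigma^rX\to X$ has $r$-connective cofiber by the Freudenthal theorem, whence the claim.

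In iv) we may assume that $X$ is perfect, hence compact. Then $\Hom(\pi_dX,N)=[X,\Sigma^dHN]$ commutes with filtered colimits of functors $N:\cP\to\mathrm{Ab}$. So $\pi_dX$ is finitely generated.
\end{proof}

The next proof adapts \cite[Propositions 4.21, 4.25]{CMM} and \cite[\S2]{NR}. Since we adjoin a unit over $\Z$, and not over $k$ or $A$, no finiteness property of $K(A)$ is required.

\begin{proposition}\label{prop:pscoh}
For every finite $k$-algebra $A$, the restriction of $H\Z\otimes F_A$ to $\cP$ is pseudocoherent.
\end{proposition}

\begin{proof}
Let $M$ be a finitely generated $k$-module, and choose a simplicial resolution $M_\bullet\to M$ by finite free modules. Every $I\in\cP$ is flat, so $I\otimes_kM_\bullet\to I\otimes_kM$ is a weak equivalence of simplicial sets. By Lemma \ref{lem:pscoh}, ii),
\begin{equation}\label{eq:sets}
I\longmapsto\Sigma^\infty_+(I\otimes_kM)\quad\text{is pseudocoherent.}
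\end{equation}
Write $J=I\otimes_kA$. As $F_A(I)$ is a natural retract of $\Kinv(J^+)/p$, it suffices to treat the functors $K(J^+)$ and $H\F_p\otimes TC(J^+)$.

We have $GL_r(J^+)=\Gamma_r\rtimes GL_r(\Z)$ with $\Gamma_r=1+M_r(J)$. As a set, $\Gamma_r^{\times q}$ is naturally $I\otimes_kA^{\oplus qr^2}$. So $\Sigma^\infty_+B\Gamma_r$ is pseudocoherent by \eqref{eq:sets}. The group $GL_r(\Z)$ has a classifying space with finitely many cells in each dimension \cite{BS}, so
\[ \Sigma^\infty_+BGL_r(J^+)\simeq(\Sigma^\infty_+B\Gamma_r)_{hGL_r(\Z)} \]
is pseudocoherent. Since $J$ is radical, $J^+$ has the same stable rank as $\Z$. By homology stability \cite[4.11]{vdK}, the map $BGL_r(J^+)\to BGL(J^+)$ is therefore a homology isomorphism in a range which is independent of $I$ and tends to infinity with $r$. Thus $\Sigma^\infty_+BGL(J^+)\simeq\Sigma^\infty_+\Omega^\infty\tau_{\ge1}K(J^+)$ is pseudocoherent. By Lemma \ref{lem:pscoh}, iii) and $K_0(J^+)=\Z$, so is $K(J^+)$.

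By \eqref{eq:sets} and Lemma \ref{lem:pscoh}, iii), the Eilenberg--MacLane spectrum of $J^+$ is a pseudocoherent functor of $I$. Hence so are its cyclic bar construction $THH(J^+)$, the functor $X:=H\F_p\otimes THH(J^+)$, and $X_{hS^1}$. Give $H\F_p$ the trivial cyclotomic structure. Then $TC(X)\simeq H\F_p\otimes TC(J^+)$, because $TC/p$ commutes with colimits of connective objects. Finally, for cyclotomic $H\F_p$-modules there is a natural fiber sequence $TC(X)\to X\to X_{hS^1}$ \cite[Proposition 2.12]{CMM}.
\end{proof}

\section{The geometric case: central simple algebras}\label{sec:geometric}

In this section, $k$ is a field of arbitrary characteristic, $A$ is a central simple $k$-algebra, and $S$ is the henselization of $k[x_1,\dots,x_m]$ at the origin.

\begin{proposition}\label{prop:geometric}
The map $\Kinv(S\otimes_kA)/p\to\Kinv(A)/p$ is an equivalence.
\end{proposition}

\subsection{A pairing}

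Let $\Kh$ be nonconnective $K$-theory, and put $\Khinv:=\fib(\Kh\to TC)$. For a quasi-compact and quasi-separated $k$-scheme $Y$ and a closed subset $Z$ with quasi-compact complement, put
\[ E(Y\on Z):=\Khinv\left(\Perf(Y\on Z)\otimes_k\Perf(A)\right)/p. \]
We write $E(Y)$ if $Z=Y$, put $E_i:=\pi_iE$, and use the same notation for commutative rings. As a localizing invariant, $E$ has localization sequences, and $k$-linear exact functors act on it, additively in cofiber sequences. It is a module over $\Kh$, compatibly with supports, since the cyclotomic trace is multiplicative \cite{BGT}. On commutative $k$-algebras it commutes with filtered colimits.

If $T$ is a regular local $k$-algebra, then $T\otimes_kA$ is noetherian of finite global dimension and so has no negative $K$-groups. Thus $E(T)=\Kinv(T\otimes_kA)/p$.

Let $R=k[[t_1,\dots,t_m]]$, with maximal ideal $\m$. Let $B$ be a commutative finite flat $R[y]$-algebra, and fix a class $\alpha\in E_i(B)$. Since $R$ is regular, a $B$-module $Q$ which is finite over $R$ defines a functor $Q\otimes^{\mathbb L}_B-:\Perf(B)\to\Perf(R)$. We denote the image of $\alpha$ under this functor by
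\[ \langle\alpha,Q\rangle\in E_i(R). \]
This is additive in short exact sequences of modules $Q$.

The $(\m,y)$-adic completion $\hB=B\otimes_{R[y]}R[[y]]$ is finite free over $R[[y]]$. Call a square matrix $U$ over $\hB$ \emph{admissible} if $\det U$ is congruent to a power of $y$ modulo $\m\hB$. Then $U$ is injective modulo $\m$, with finite-dimensional cokernel. By the local flatness criterion and the completeness of $R$, the matrix $U$ is injective and its cokernel is finite free over $R$. We put
\[ \chi(U):=\langle\alpha,\coker U\rangle. \]
Then $\chi(UU')=\chi(U)+\chi(U')$. On a block triangular matrix with admissible diagonal blocks, $\chi$ is the sum of its values on these blocks. We are going to show that $\chi$ is constant on $y+\m\hB$.

\subsection{Norms and reciprocity}

Choose a finite separable extension $k'/k$ which splits $A$, and let $r$ be its degree. Put $R':=R\otimes_kk'$ and $\hB':=\hB\otimes_kk'$, and let $\Nm:\hB'\to\hB$ be the norm.

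\begin{lemma}\label{lem:norm}
For $a\ge0$ and $g'\in y^a+\m\hB'$, we have $\chi(\Nm g')=\chi(y^{ar})$.
\end{lemma}

\begin{proof}
We first claim that $\chi(U)=\chi(\det U)$ if $U$ is congruent modulo $\m$ to a power of $y$ times the identity matrix. Split off the first row and column of $U$, and compute
\[ \begin{pmatrix}1&0\\-w&g\cdot1\end{pmatrix}
\underbrace{\begin{pmatrix}g&v\\w&U_1\end{pmatrix}}_{U}
=\begin{pmatrix}g&v\\0&gU_1-wv\end{pmatrix}. \]
The matrix $gU_1-wv$ is smaller than $U$ and satisfies the same hypothesis. By induction, $\chi$ and $\chi\circ\det$ agree on the two triangular matrices, hence on $U$.

Applying the claim to multiplication by $g'$ on the free $\hB$-module $\hB'$ gives $\chi(\Nm g')=\langle\alpha,\hB'/g'\rangle$. The functor defined by $\hB'/g'$ factors as
\[ \Perf(B)\longrightarrow\Perf(R')\longrightarrow\Perf(R), \]
where the second arrow is restriction of scalars. Let $\beta(g')\in E_i(R')$ be the image of $\alpha$ under the first arrow. As $\hB'/g'$ is flat over $R$, the image of $\beta(g')$ in $E_i(k')$ is determined by the module $\hB'/(\m,g')=\hB'/(\m,y^a)$, which does not depend on $g'$. But $A$ splits over $k'$, so $E_i(R')\to E_i(k')$ is bijective by Morita invariance and Theorem \ref{thm:CMM}. Hence $\beta(g')=\beta(y^a)$, and the lemma follows.
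\end{proof}

Fix generators $b_1,\dots,b_s$ of the $R[y]$-module $B$. For $e\ge0$, let $W_e\subseteq B$ be the finite $R$-module spanned by the $y^lb_j$ with $0\le l\le e$. The next lemma replaces homotopy invariance, which $E$ does not have. It says that $\alpha$ has a modulus in the sense of Rosenlicht and Serre, compare \cite{serre,KSY}.

\begin{lemma}\label{lem:reciprocity}
There is an $N\ge1$ such that $\chi(h)=\chi(y^M)$ for all $M\ge N$ and all $h\in y^M+\m W_{M-N}$.
\end{lemma}

\begin{proof}
Put $u:=1/y$, and choose $c$ such that all products $b_jb_l$ lie in $W_c$. Then
\[ B_\infty:=R[u]+\sum_jR[u]\,u^cb_j\subseteq B[1/y] \]
is a subring. It is finite over $R[u]$, and $B_\infty[1/u]=B[1/y]$. Gluing $C:=\Spec B$ to $\Spec B_\infty$ yields a scheme $\overline C$ which is finite over $\mathbb P^1_R$. Put $D:=\overline C\setminus C=V(u)$.

For a $B_\infty$-algebra $T$ and a unit $f\in T^*$, we may pull $\alpha$ back to $T[1/u]$, multiply by the class $\{f\}\in K_1(T[1/u])$, and take the boundary
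\[ \partial_T(f):=\partial(\{f\}\cdot\alpha)\in E_i(T\on V(u)). \]
This is natural in $T$. We claim that there is a $\nu\ge1$ with
\begin{equation}\label{eq:modulus}
\partial_T(f)=0\quad\text{for all $T$ and all units }f\in1+u^\nu T.
\end{equation}
It suffices to treat the universal case $T_\nu:=B_\infty[z_\nu][1/f]$ with $f=1+u^\nu z_\nu$. These rings form a direct system via $z_\nu\mapsto uz_{\nu+1}$, and the transition maps preserve $f$. The colimit $T_\infty$ is flat over $B_\infty$, and $T_\infty/u=B_\infty/u$. By \cite[Theorem 2.6.3]{TT}, the map $B_\infty\to T_\infty$ therefore induces an equivalence on perfect complexes supported on $V(u)$. The same is then true of its retraction $T_\infty\to B_\infty$, $z_\nu\mapsto0$. This retraction sends $f$ to $1$, so $\partial_{T_\infty}(f)=0$. Since $E$ commutes with filtered colimits, $\partial_{T_\nu}(f)=0$ for some $\nu$. This proves \eqref{eq:modulus}.

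Put $N:=\nu+c$, and let $h$ be as in the statement. Then $f:=h/y^M$ lies in $1+u^\nu B_\infty$. It follows that $Z:=V(yh)\subseteq C$ is closed in $\overline C$, with complement $\Spec B_\infty[1/f]$. In particular, $Z$ is finite over $R$. Consider the boundary of $\{f\}\cdot\alpha$ in the exact sequence
\[ E_{i+1}(C\setminus Z)\stackrel{\partial}{\longrightarrow}
E_i(\overline C\on Z)\oplus E_i(\overline C\on D)\longrightarrow E_i(\overline C). \]
Its second component can be computed on $\Spec B_\infty[1/f]$, and vanishes by \eqref{eq:modulus}. Its first component can be computed on $C$, where $\alpha$ is defined. Up to sign it equals
\[ \left([B\stackrel{h}{\to}B]-[B\stackrel{y^M}{\to}B]\right)\cdot\alpha. \]
So this class maps to zero in $E_i(\overline C)$.

The homology modules of these two complexes are finite over $R$, and $y$ acts nilpotently on them modulo $\m$. They are thus unchanged by $(\m,y)$-adic completion, and the complexes are quasi-isomorphic to $\hB/h$ and $\hB/y^M$. Since $\overline C$ is proper over the regular ring $R$, there is a pushforward $\Perf(\overline C)\to\Perf(R)$. Applying it gives $\chi(h)-\chi(y^M)=0$.
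\end{proof}

The two lemmas combine by successive approximation.

\begin{lemma}\label{lem:constant}
For every $g\in y+\m\hB$, we have $\chi(g)=\chi(y)$.
\end{lemma}

\begin{proof}
Let $N$ be as in Lemma \ref{lem:reciprocity}, and put $M:=Nr+1$ and $W:=W_{M-N}$. It suffices to find $g'\in y^N+\m\hB'$ and $w\in\m W$ with
\begin{equation}\label{eq:factor}
g\cdot\Nm g'=y^M+w\quad\text{in }\hB.
\end{equation}
Indeed, Lemmas \ref{lem:norm} and \ref{lem:reciprocity} then give $\chi(g)+Nr\chi(y)=M\chi(y)$.

Modulo $\m$, equation \eqref{eq:factor} is solved by $g'=y^N$ and $w=0$. Suppose that $(g',w)$ is a solution modulo $\m^l$ for some $l\ge1$. As $\hB=W+y^{M-N}\hB$, we can write
\[ g\cdot\Nm g'-y^M-w=w_1+y^{M-N}\varepsilon,\qquad w_1\in\m^lW,\quad\varepsilon\in\m^l\hB. \]
Since $k'/k$ is separable, there is a $\theta\in k'$ of trace $1$. Using $g\equiv y$ and $g'\equiv y^N$ modulo $\m$, we find
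\[ g\cdot\Nm(g'-\theta\varepsilon)\equiv g\cdot\Nm g'-y^{N(r-1)+1}\varepsilon\pmod{\m^{l+1}\hB}. \]
Now $N(r-1)+1=M-N$, so $(g'-\theta\varepsilon,w+w_1)$ is a solution modulo $\m^{l+1}$. Both $\hB'$ and $W$ are $\m$-adically complete, so the process converges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geometric}]
If $k$ is finite, then $A$ is a matrix algebra and Theorem \ref{thm:CMM} applies. So let $k$ be infinite. Since $E(k)$ is a retract of $E(S)$, we have to show that any $\gamma\in E_i(S)$ which maps to zero in $E_i(k)$ vanishes. By Artin approximation \cite[Theorem 1.10]{artin}, the completion $\widehat S$ is a filtered colimit of $S$-algebras admitting a retraction to $S$. Hence $E_i(S)\to E_i(\widehat S)$ is injective, and it suffices to show that the image $\widehat\gamma$ of $\gamma$ vanishes.

The class $\gamma$ comes from a class $\gamma_X\in E_i(X)$, where $(X,x)$ is a connected affine \'etale neighborhood of the origin with $x\in X(k)$. A general linear projection gives a finite map $\pi=(t_1,\dots,t_m):X\to\mathbb A^m_k$ which is \'etale at $x$ and sends $x$ to $0$. It is flat because $X$ is smooth, and it identifies $\widehat S=\widehat{\sO}_{X,x}$ with $R=k[[t_1,\dots,t_m]]$. Let $\rho_j$ be the endomorphism of $R$ which sets $t_j$ equal to zero. We claim that $\rho_j$ fixes $\widehat\gamma$ for every $j$. By symmetry, let $j=m$.

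Map $k[t_1,\dots,t_m]$ to $R[y]$ by $t_m\mapsto y$ and $t_l\mapsto t_l$ for $l<m$. We apply the above discussion to
\[ B:=\sO(X)\otimes_{k[t_1,\dots,t_m]}R[y] \]
and the pullback $\alpha$ of $\gamma_X$. The ring $\hB$ is a product indexed by the points of $\pi^{-1}(0)$. The factor belonging to $x$ is $R[[y]]$, and $\phi\in\sO(X)\subseteq R$ maps to $\phi(t_1,\dots,t_{m-1},y)$ in this factor. Let $g\in\hB$ be equal to $y-t_m$ in this factor and to $y$ in all others. By Lemma \ref{lem:constant},
\[ 0=\chi(g)-\chi(y)=\langle\alpha,R[[y]]/(y-t_m)\rangle-\langle\alpha,R[[y]]/(y)\rangle
=\widehat\gamma-\rho_m(\widehat\gamma). \]
This proves the claim. So $\widehat\gamma$ is fixed by $\rho_1\cdots\rho_m$. This endomorphism factors through $k$, whence $\widehat\gamma=0$.
\end{proof}

\section{Excision, exactness and henselian rings}\label{sec:technical}

\subsection{Excision and exactness}

The arguments in this subsection are those of \cite[\S4]{CMM} and \cite[\S4]{NR}, which do not use commutativity.

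\begin{proposition}\label{prop:excision}
\begin{itemize}
\item[i)] Let $J$ be a radical ring which is a two-sided ideal in a ring $A$, and assume that $K_0(A)\to K_0(A/J)$ is onto. Then
\[ F(J)\simeq\fib\left(\Kinv(A)\to\Kinv(A/J)\right)/p. \]
\item[ii)] $F$ takes short exact sequences of radical rings to fiber sequences.
\item[iii)] $F$ vanishes on nilpotent rings.
\end{itemize}
\end{proposition}

\begin{proof}
In i), the hypothesis on $K_0$ says that the relative term $K(A,J)$ is connective. It is then the connective cover of $\Kh(A,J)$, so there is a fiber sequence
\[ \Kinv(A,J)\longrightarrow\Khinv(A,J)\longrightarrow\tau_{\le-1}\Kh(A,J). \]
The same holds for $(J^+,J)$. The map of pairs $(J^+,J)\to(A,J)$ induces an equivalence on the middle terms by excision for $\Khinv$ \cite[Theorem 3.3]{LT}. It induces one on the right-hand terms by excision in nonpositive degrees \cite[Chapter XII, Theorem 8.3]{bass}. This proves i).

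Given $0\to J'\to J\to J''\to0$, part i) applies to $J'\subseteq J^+$, because $K_0((J'')^+)=\Z$. This gives ii). Part iii) is the theorem of Dundas--Goodwillie--McCarthy \cite{DGM}.
\end{proof}

\begin{corollary}\label{cor:exact}
Let $k$ be a commutative noetherian ring and $A$ a finite $k$-algebra.
\begin{itemize}
\item[i)] $F_A$ takes short exact sequences in $\cH_k$ to fiber sequences.
\item[ii)] If $F_A$ is $d$-connective, then every element of $\pi_dF_A(I)$ comes from $\pi_dF_A(P_m)$ along some map $P_m\to I$.
\item[iii)] If $F_A(P_m)=0$ for all $m$, then $F_A=0$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $0\to I'\to I\to I''\to0$ be exact. Tensoring with $A$ is right exact, and the kernel of $I'\otimes_kA\to I\otimes_kA$ annihilates $I'\otimes_kA$, so it has square zero. Thus i) follows from Proposition \ref{prop:excision}. In ii), it follows that $\pi_dF_A$ preserves surjections. It also preserves filtered colimits, and every $I$ is a quotient of a filtered colimit of objects $P_m$. Since $F_A$ is bounded below, ii) implies iii) by induction on $d$.
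\end{proof}

\subsection{Henselian associative rings}

It is clear from Definition \ref{def:henselian} that quotients of a henselian ring, and matrix rings over it, are henselian. Henselian rings are radical, as one sees from the equations $y=-a-ay$.

\begin{lemma}\label{lem:examples}
\begin{itemize}
\item[i)] Locally nilpotent rings are henselian. So is an ideal $J\subseteq A$ with $A\cong\varprojlim_sA/J^s$.
\item[ii)] If $(R,I)$ is a henselian pair and $A$ is a finite $R$-algebra, then $IA$ is henselian and PI.
\item[iii)] If a finite group $G$ acts on a henselian pair $(R,I)$, then the kernel $I\wr G$ of $R\wr G\to(R/I)\wr G$ is henselian and PI.
\item[iv)] If $J$ is commutative and all proper equations in one unknown are solvable in $J$, then $(J^+,J)$ is a henselian pair.
\end{itemize}
\end{lemma}

\begin{proof}
In i), the iteration $y\mapsto f(y)$, started at $0$, stabilizes or converges.

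In ii), choose module generators $a_j$ of $A$, substitute $y_i=\sum_jx_{ij}a_j$, and expand. It then suffices to solve in $I$ a commutative system $x=\phi(x)$ over $R$ whose constant and linear coefficients lie in $I$. Modulo $I$, the point $x=0$ is a solution with Jacobian matrix the identity. It lifts uniquely because $(R,I)$ is henselian \cite[Tag 09XI]{stacks}. Note that if $A$ is free over $R$, the solution of the original system is unique as well. Moreover, $A$ satisfies the standard identity in any degree exceeding the number of the $a_j$.

In iii), put $\Lambda:=R\wr G$, regarded as a free right $R$-module. The group $G$ acts on $\End_R(\Lambda)\cong M_{|G|}(R)$ by conjugation with the right multiplications by the $e_\sigma$. The fixed ring is $\Lambda$, acting by left multiplication, and $M_{|G|}(I)^G=I\wr G$. So $I\wr G$ is PI. A proper system over $I\wr G$ has a unique solution in $M_{|G|}(I)$, which must then be fixed by $G$.

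In iv), $J$ is radical, and every polynomial $t(1+t)^e+g(t)$ with $g\in J[t]$ has a root in $J$. This is Gabber's criterion for henselian pairs \cite[Tag 09XI]{stacks}.
\end{proof}

\subsection{Polynomial identities}

We use two theorems on PI rings, for which we refer to \cite[Chapter 13]{MR} and \cite[Chapter 1]{rowen}.
\begin{itemize}
\item (Posner) Inverting the nonzero central elements of a unital prime PI ring yields a central simple algebra. Its degree is bounded in terms of the degree of the identity.
\item (Razmyslov) For each $d\ge1$ there is a multilinear polynomial $g_d(x_1,\dots,x_{d^2};\underline w)$ over $\Z$, alternating in the $x_i$, whose values on any central simple algebra of degree $d$ are central and not all zero.
\end{itemize}
Recall also that if $J$ is PI, then so are $J^+$ and the matrix rings over it. A ring is \emph{semiprime} if it has no nonzero nilpotent ideal. Part iii) of the next lemma is a classical argument, see \cite{formanek}.

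\begin{lemma}\label{lem:semiprime}
Let $J$ be a semiprime henselian PI ring, with center $Z$.
\begin{itemize}
\item[i)] If a derivation of $J$ kills the coefficients of a proper equation $y=f(y)$, then it kills all its solutions.
\item[ii)] $(Z^+,Z)$ is a henselian pair.
\item[iii)] If $J\ne0$, then there are $0\ne z\in Z$ and finitely many $b_i\in J$ with $zJ\subseteq\sum_iZb_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\p$ run through the prime ideals of $J^+$ not containing $J$, and let $Q_\p$ be the central simple algebra attached to $J^+/\p$. As $J$ is semiprime, it embeds into $\prod_\p Q_\p$. The image of $J$ spans $Q_\p$ over the center of $Q_\p$, because this span is a nonzero ideal.

Let $\delta$ be a derivation as in i), and let $y$ be a solution. Then $\delta y=L(\delta y)$ for an operator $L(v)=\sum_ja_jva_j'$, where $a_j,a'_j\in J^+$ and at least one of $a_j,a'_j$ lies in $J$ for each $j$. The equations $v=c+L(v)$ with $c\in J$ are proper, so $1-L$ is surjective on $J$. It is then surjective on each finite-dimensional vector space $Q_\p$, hence injective there. So $1-L$ is injective on $J$, and $\delta y=0$.

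Applying i) to inner derivations, we see that proper equations over $Z$ are solvable in $Z$. So ii) follows from Lemma \ref{lem:examples}, iv).

For iii), let $d$ be the largest degree of any $Q_\p$. Being alternating in $d^2$ variables, $g_d$ vanishes on the $Q_\p$ of smaller degree. So all values of $g_d$ on $J$ lie in $Z$. By multilinearity, some value $z=g_d(b_1,\dots,b_{d^2};\underline c)$ on $J$ is nonzero. The expression
\[ \sum_{i=0}^{d^2}(-1)^ig_d(x_0,\dots,\widehat{x_i},\dots,x_{d^2};\underline c)\,x_i \]
is multilinear and alternating in $d^2+1$ variables. It vanishes on every $Q_\p$, hence on $J$. Taking $x_i=b_i$ for $i\ge1$ gives $zx_0\in\sum_iZb_i$ for all $x_0\in J$.
\end{proof}

\begin{proposition}\label{prop:K0}
If $J\subseteq A$ is a henselian PI ideal, then $K_0(A)\to K_0(A/J)$ is onto.
\end{proposition}

\begin{proof}
The hypotheses pass to matrix rings, so it suffices to lift idempotents from $A/J$ to $A$. Idempotents lift along nil ideals. Dividing by the intersection of $J$ with the prime radical of $A$, we may therefore assume that $J$ is semiprime. Let $e\in A$ with $c:=e^2-e\in J$. Choose a solution $w\in J$ of the proper equation
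\[ w=c+w^2+4c(w^2-w). \]
By Lemma \ref{lem:semiprime}, i), applied to $[e,-]$, the element $w$ commutes with $e$. Hence $e':=e+(1-2e)w$ satisfies $(e')^2-e'=c+(1+4c)(w^2-w)=0$.
\end{proof}

\section{The proofs of the main results}\label{sec:proof}

\subsection{Finite algebras}

The reduction to fields in the next proof is Gabber's rescaling argument, in the form given over $\Z$ in \cite[\S4]{CMM}.

\begin{proposition}\label{prop:finite}
For every commutative noetherian ring $k$ and every finite $k$-algebra $A$, we have $F_A=0$.
\end{proposition}

\begin{proof}
First let $k$ be a field. By Proposition \ref{prop:excision}, ii) and iii), we may assume that $A$ is semisimple, and then that it is simple. If $L$ is its center, then $I\otimes_kA=(I\otimes_kL)\otimes_LA$ and $I\otimes_kL\in\cH_L$. So we may assume that $A$ is central simple. Propositions \ref{prop:geometric} and \ref{prop:excision}, i) then give $F_A(P_m)=0$ for all $m$, and Corollary \ref{cor:exact}, iii) applies.

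In general, by noetherian induction we may assume the result for all proper quotients of $k$. Thus
\begin{equation}\label{eq:torsion}
F_A(I)=0\quad\text{if $fI=0$ for some }0\ne f\in k.
\end{equation}
If $fg=0$ for some nonzero $f,g\in k$, then \eqref{eq:torsion} applies to both $fI$ and $I/fI$, and we are done by exactness. So let $k$ be a domain, with fraction field $L$. By the case of a field,
\begin{equation}\label{eq:generic}
F_A(I)=0\quad\text{if $I$ is an $L$-algebra.}
\end{equation}
Since $F_A$ is bounded below, it suffices to show that if $F_A$ is $d$-connective, then $F_0:=\pi_dF_A$ vanishes. By the Hurewicz theorem, $F_0=\pi_d(H\Z\otimes F_A)$. By Proposition \ref{prop:pscoh}, Lemma \ref{lem:pscoh}, iv) and Corollary \ref{cor:exact}, ii), there are finitely many $\alpha_j\in F_0(P_{m_j})$ whose images under all maps $P_{m_j}\to I$ generate $F_0(I)$, for every $I\in\cH_k$.

For $0\ne f\in k$, let $[f]$ be the endomorphism $x_i\mapsto fx_i$ of $P_m$. Its image lies in the henselian ideal $fP_m$. Form the filtered colimit of copies of $P_m$ along these maps, indexed by $k\setminus\{0\}$ under divisibility. It is torsion-free and divisible as a $k$-module, hence an $L$-algebra. By \eqref{eq:generic}, each $\alpha_j$ is therefore killed by some $[f]$. Taking a product, we find one $f\ne0$ such that $[f]$ kills all the $\alpha_j$.

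Now let $I\in\cH_k$. By freeness, every composite $P_m\to fI\subseteq I$ can be written as $\psi\circ[f]$ for some $\psi:P_m\to I$. So the first map in the exact sequence
\[ F_0(fI)\longrightarrow F_0(I)\longrightarrow F_0(I/fI) \]
is zero. The last term vanishes by \eqref{eq:torsion}, whence $F_0(I)=0$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $(R,I)$ be a henselian pair and $A$ a finite $R$-algebra. Then $F(J)=0$ for every two-sided ideal $J$ of $A$ contained in $IA$.
\end{corollary}

\begin{proof}
Choose module generators $1=a_1,\dots,a_s$ of $A$, and structure constants for them. For each finitely generated subring $k\subseteq R$ containing these constants, $A_k:=\sum_jka_j$ is a finite $k$-algebra. The ring $I\otimes_RA$ is the filtered colimit of the $I\otimes_kA_k$, so $F(I\otimes_RA)=0$ by Proposition \ref{prop:finite}. The kernel of $I\otimes_RA\to IA$ has square zero, so $F(IA)=0$. Applying this to $A/J$ gives $F(IA/J)=0$, and exactness yields $F(J)=0$.
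\end{proof}

\subsection{PI rings}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat the case of a prime $n=p$. By Propositions \ref{prop:K0} and \ref{prop:excision}, i), we have to show that $F(J)=0$ for every henselian PI ring $J$.

Since $F$ commutes with filtered colimits, Zorn's lemma provides an ideal $J_0\subseteq J$ which is maximal subject to $F(J_0)=0$. By exactness, we may replace $J$ by $J/J_0$, and we then have
\begin{equation}\label{eq:maximal}
F(J')\ne0\quad\text{for every nonzero ideal }J'\subseteq J.
\end{equation}
We show that this forces $J=0$.

By \eqref{eq:maximal} and nil-invariance, $J$ is semiprime. Suppose that $J\ne0$, and let $Z$, $z$ and the $b_i$ be as in Lemma \ref{lem:semiprime}. The finite $Z^+$-module $M:=\sum_iZ^+zb_i\subseteq J$ satisfies
\[ M\cdot M\subseteq z^2J\subseteq ZM\subseteq M. \]
So $M$ is a nonunital $Z^+$-algebra. Its unitalization $A':=Z^+\ltimes M$ is a finite $Z^+$-algebra, and $z^2J\subseteq M$ is an ideal of $A'$ contained in $ZA'$. As $(Z^+,Z)$ is a henselian pair, Corollary \ref{cor:finite} gives $F(z^2J)=0$. By \eqref{eq:maximal}, we get $z^2J=0$. Then $z^3=0$, so $z$ generates a nonzero nilpotent ideal of $J$. This is a contradiction.
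\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{thm:equivariant} and Corollary \ref{cor:rings}]
Combine Theorem \ref{thm:main} with Lemma \ref{lem:examples}, and use that $\Kinv/n$ commutes with filtered colimits.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stacks}]
Put $R:=\Gamma(\cX,\sO)$ and $I:=\Gamma(\cX,\mathcal I)$. Let $V$ be a vector bundle on $\cX$, and put $A:=\End(V)$. By exactness of $\Gamma$, the map $A\to\End(V|_\cZ)$ is onto. Its kernel $J$ contains $IA$.

The ring $A$ is PI, as one sees on an affine cover of $\cX$ which trivializes $V$. By the Cayley--Hamilton theorem, every element of $A$ is integral over $R$, and every element of $J$ is nilpotent modulo $IA$. A finitely generated integral PI algebra is module-finite by Shirshov's theorem, and a nil PI ring is locally nilpotent by Kaplansky's theorem; see \cite{rowen}. Thus $A$ is a filtered union of finite $R$-algebras, and $J/IA$ is henselian. Corollary \ref{cor:rings}, i) and Theorem \ref{thm:main} give
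\begin{equation}\label{eq:End}
\Kinv(\End(V))/n\iso\Kinv(A/IA)/n\iso\Kinv(\End(V|_\cZ))/n.
\end{equation}

By exactness of $\Gamma$, all short exact sequences of vector bundles on $\cX$ or on $\cZ$ split. The summands of the bundles $V^{\oplus l}$ form a category equivalent to that of finitely generated projective $\End(V)$-modules. The category of vector bundles on $\cX$ is the filtered union of these subcategories. By our hypothesis on quasi-coherent sheaves, every vector bundle on $\cZ$ is a quotient, hence a summand, of some $V|_\cZ$. So the corresponding subcategories for the bundles $V|_\cZ$ exhaust the vector bundles on $\cZ$. The first assertion follows by passing to the colimit in \eqref{eq:End}. The second is the case $\cX=[\Spec R/G]$.
\end{proof}

\begin{thebibliography}{DGM13}

\bibitem[Art69]{artin} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969).

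\bibitem[Ary21]{aryapoor} M. Aryapoor, \emph{Noncommutative Henselizations}, arXiv:2101.08098.

\bibitem[Bas68]{bass} H. Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.

\bibitem[BGT14]{BGT} A. Blumberg, D. Gepner, G. Tabuada, \emph{Uniqueness of the multiplicative cyclotomic trace}, Adv. Math. \textbf{260} (2014).

\bibitem[BS73]{BS} A. Borel, J.-P. Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. \textbf{48} (1973).

\bibitem[CS63]{CS} N. Chomsky, M.-P. Sch\"utzenberger, \emph{The algebraic theory of context-free languages}, in: Computer programming and formal systems, North-Holland, 1963.

\bibitem[CMM21]{CMM} D. Clausen, A. Mathew, M. Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. \textbf{34} (2021); arXiv:1803.10897.

\bibitem[Dun22]{dundas} B. I. Dundas, \emph{Applications of topological cyclic homology to algebraic $K$-theory}, arXiv:2206.08125.

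\bibitem[DGM13]{DGM} B. I. Dundas, T. Goodwillie, R. McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.

\bibitem[For74]{formanek} E. Formanek, \emph{Noetherian PI-rings}, Comm. Algebra \textbf{1} (1974).

\bibitem[Gab92]{gabber} O. Gabber, \emph{$K$-theory of Henselian local rings and Henselian pairs}, Contemp. Math. \textbf{126} (1992).

\bibitem[GT84]{GT} H. Gillet, R. Thomason, \emph{The $K$-theory of strict Hensel local rings and a theorem of Suslin}, J. Pure Appl. Algebra \textbf{34} (1984).

\bibitem[HH09]{HH} R. Hazrat, R. Hoobler, \emph{$K$-theory of Azumaya algebras over schemes}, arXiv:0911.1406.

\bibitem[HR{\O}18]{HRO} J. Heller, C. Ravi, P. A. {\O}stv{\ae}r, \emph{Rigidity for equivariant pseudo pretheories}, arXiv:1810.00649.

\bibitem[HM97]{HM} L. Hesselholt, I. Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology \textbf{36} (1997).

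\bibitem[KSY16]{KSY} B. Kahn, S. Saito, T. Yamazaki, \emph{Reciprocity sheaves}, Compos. Math. \textbf{152} (2016).

\bibitem[vdK80]{vdK} W. van der Kallen, \emph{Homology stability for linear groups}, Invent. Math. \textbf{60} (1980).

\bibitem[Kri09]{krishna} A. Krishna, \emph{Gersten conjecture for equivariant $K$-theory and applications}, arXiv:0906.3933.

\bibitem[LT19]{LT} M. Land, G. Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. \textbf{190} (2019).

\bibitem[MR01]{MR} J. McConnell, J. Robson, \emph{Noncommutative Noetherian rings}, revised edition, Amer. Math. Soc., 2001.

\bibitem[NR19]{NR} N. Naumann, C. Ravi, \emph{Rigidity in equivariant algebraic $K$-theory}, arXiv:1905.03102.

\bibitem[Row80]{rowen} L. Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem[Ser59]{serre} J.-P. Serre, \emph{Groupes alg\'ebriques et corps de classes}, Hermann, 1959.

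\bibitem[Sta]{stacks} \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Sus83]{suslin1} A. Suslin, \emph{On the $K$-theory of algebraically closed fields}, Invent. Math. \textbf{73} (1983).

\bibitem[Sus84]{suslin2} A. Suslin, \emph{On the $K$-theory of local fields}, J. Pure Appl. Algebra \textbf{34} (1984).

\bibitem[SY86]{SY} A. Suslin, A. Yufryakov, \emph{$K$-theory of local division algebras}, Soviet Math. Dokl. \textbf{33} (1986).

\bibitem[Tab17]{tabuada} G. Tabuada, \emph{Noncommutative rigidity}, arXiv:1703.10599.

\bibitem[TT90]{TT} R. Thomason, T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in: The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem[Y{\O}09]{YO} S. Yagunov, P. A. {\O}stv{\ae}r, \emph{Rigidity for equivariant $K$-theory}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009).

\end{thebibliography}

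\end{document}
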